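# The Dirac complex in several vector variables: minimal resolution and the Levi problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimal resolution of the Dirac operator in $k$ vector variables of $\mathbb R^m$ for all $m\ge2$ and $k\ge1$. We identify a Levi form for this complex and prove that the complex is exact on every bounded strictly pseudoconvex domain. In even dimension such domains are domains of monogenicity. For several quaternionic variables we obtain a full characterization: a smoothly bounded domain has an exact Cauchy–Fueter complex if and only if it is pseudoconvex. The key step uses a transvector algebra to show that every cohomology group of the sheaf of monogenic functions, on any open set, is zero or infinite-dimensional. We also complete the proof of the Fischer decomposition conjectured by Colombo, Sabadini, Sommen and Struppa.

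## 1. Introduction

De Bie, Eelbode and Roels [DER] used a transvector algebra to decompose polynomials in two vector variables. Their work belongs to the programme of building a function theory of several vector variables on the model of several complex variables [CSSS]. Two basic questions in that programme are: what replaces the Dolbeault complex, and on which domains is it exact?

Fix $m\ge2$ and $k\ge1$. Put
$$n=\lceil m/2\rceil,\qquad V=\mathbb C^m\subset\mathbb C^{2n},\qquad E=\mathbb C^k,\qquad W=(\mathbb R^m)^k .$$
Let $[\mu]$ be the irreducible $\mathrm{Spin}(2n)$-module of highest weight $\mu$, and let $S^\pm=[\frac12,\dots,\frac12,\pm\frac12]$. With Clifford generators $\gamma_a:S^\pm\to S^\mp$, set
$$D_j=\sum_{a=1}^m\gamma_a\partial_{aj},\qquad \partial_{aj}=\partial/\partial x_{aj},\qquad D=(D_1,\dots,D_k).$$
An $S^+$-valued function $u$ is *monogenic* if $Du=0$. Write $\mathcal M$ for the sheaf of monogenic functions and $M$ for the monogenic polynomials. The *Dirac complex* is the complex starting with $D$ whose transposed symbols form a minimal free resolution over $\mathbb C[\partial]$. For $m=2$ it is the Dolbeault complex.

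### Previous results

For $m=4$ the Dirac complex is the Cauchy–Fueter complex [Ba, ALPS, KS]. In the stable range $m\ge2k$, Sam and Weyman [SW, §4] resolved the corresponding spinor modules, and Salač [Sa1] obtained the resolution for even $m$ by the Penrose transform. The unstable range is recorded as open in [SWW].

Exactness holds on convex sets by the Ehrenpreis–Malgrange theorem, and on all open sets if $k=1$. Wang [Wa] proved a vanishing theorem on pseudoconvex domains for higher-spin complexes in one quaternionic variable. General elliptic theory gives local vanishing under Levi-type hypotheses [KK]. For $m\ge3$ and $k\ge2$, I know of no earlier Levi-type criterion for global exactness. Salač [Sa2] treats $\mathbb H^k$ by twistor methods and announces sequels on domains of monogenicity and pseudoconvexity. I therefore make no priority claim for Theorem 3(b) when $m=4$.

The monogenic Fischer decomposition was conjectured for $m\ge2k-1$ in [CSSS] and proved for $m\ge2k$ by Lávička and Souček [LS]. The remaining case is left open in [La].

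### Results

Let $\lambda$ be a partition with at most $k$ rows and $n$ columns, with transpose $\lambda'$. Put $a_s=\lambda'_s-s+\frac12$ for $1\le s\le n$. Call $\lambda$ *admissible* if the $|a_s|$ are distinct, and set
$$i(\lambda)=|\lambda|-\#\{s<t:\ a_s+a_t>0\}.$$
To define $\mu(\lambda)$, arrange the $|a_s|$ in decreasing order, multiply the last by $(-1)^{\#\{s:\,a_s>0\}}$, and subtract $(n-1,\dots,1,0)$. Write $S_\lambda$ for the Schur functor.

**Theorem 1.** *The $i$-th term of the Dirac complex consists of functions with values in*
$$C^i=\bigoplus_{\lambda\ \mathrm{admissible},\ i(\lambda)=i}S_\lambda E^*\otimes[\mu(\lambda)].$$
*The operators are given by formula (3) below. The length of the complex is $k(k+1)/2$ if $k\le n$, and $nk-n(n-1)/2$ if $k\ge n$. A complete set of compatibility conditions for $D_ju=f_j$ is*
$$(D_iD_j+D_jD_i)f_l=D_l(D_if_j+D_jf_i),\tag{1}$$
$$\Pi\sum_{s=0}^n(-1)^s\,\nabla_{j_0}\wedge\dots\widehat{\nabla_{j_s}}\dots\wedge\nabla_{j_n}\otimes f_{j_s}=0\qquad(j_0<\dots<j_n).\tag{2}$$
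*Here $\nabla_j$ is the gradient in $x_j$, and $\Pi$ projects $\Lambda^n\mathbb C^{2n}\otimes S^-$ onto $[\frac32,\dots,\frac32,-\frac32]$. The conditions (2) have order $n$, occur exactly when $k>n$, and do not follow from (1).*

The cohomology of the complex on smooth functions over an open set $\Omega$ is $H^i(\Omega,\mathcal M)$. We call the complex *exact on $\Omega$* if this vanishes for all $i\ge1$.

**Theorem 2.** *For every open $\Omega\subset W$ and every $i$, the space $H^i(\Omega,\mathcal M)$ is zero or infinite-dimensional.*

For $m=2$ this is due to Laufer [Lau], whose proof uses multiplication by holomorphic functions. Monogenic functions cannot be multiplied, and we use transvector operators instead.

To define the Levi form, first let $m=2n$. Let $Z=\mathrm{SO}(2n)/\mathrm U(n)$ be the family of orthogonal complex structures $J$ on $\mathbb R^{2n}$ whose pure spinors lie in $S^+$. Put
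$$\mathfrak m_J=\{A\in\mathfrak{so}(2n,\mathbb R):AJ=-JA\}.$$
Both $J$ and $A$ act diagonally on $W$. For a smoothly bounded domain $\Omega=\{\rho<0\}$ and $p\in\partial\Omega$, define
$$T_{p,J}=\{t\in W:\ d\rho(t)=d\rho(Jt)=d\rho(At)=0\ \text{ for all }A\in\mathfrak m_J\},$$
$$L_{p,J}(t)=\operatorname{Hess}\rho\,(t,t)+\operatorname{Hess}\rho\,(Jt,Jt)\qquad(t\in T_{p,J}).$$
This is a Hermitian form on the $J$-complex space $T_{p,J}$. Call $\Omega$ *pseudoconvex* if all these forms are positive semidefinite, and *strictly pseudoconvex* if all are positive definite. For odd $m$, apply these definitions to the cylinder $\Omega\times\mathbb R^k\subset(\mathbb R^{2n})^k$.

The condition is much weaker than convexity. For even $m$, for example, a thin tube around any smooth embedded closed curve is strictly pseudoconvex.

**Theorem 3.** *Let $\Omega\subset W$ be bounded with smooth boundary.*

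*(a) If every $L_{p,J}$ has at most $s$ nonpositive eigenvalues, then $H^i(\Omega,\mathcal M)=0$ for $i>s$. In particular, if $\Omega$ is strictly pseudoconvex, the Dirac complex is exact on $\Omega$, and $Du=f$ is solvable for smooth $f$ precisely when (1) and (2) hold.*

*(b) If $m$ is even and $\Omega$ is strictly pseudoconvex, some monogenic function on $\Omega$ is unbounded near every boundary point.*

*(c) Let $m$ be even, and let some $L_{p,J}$ be nondegenerate with exactly $s\ge1$ negative eigenvalues. Suppose the $k$ components of the normal at $p$ span a $J$-complex space of dimension at least $\min(k,n-1)$, as holds for a generic normal. Then $H^s(\Omega,\mathcal M)$ or $H^{s+1}(\Omega,\mathcal M)$ is nonzero.*

For $m=4$, $Z$ is the sphere of unit imaginary quaternions. The space $T_{p,J}$ is then the largest quaternionic subspace of $T_p\partial\Omega$, for every $J$.

**Theorem 4.** *Let $\Omega\subset\mathbb H^k$ be bounded with smooth boundary. The Cauchy–Fueter complex is exact on $\Omega$ if and only if $\Omega$ is pseudoconvex. Explicitly, the second fundamental form must have nonnegative trace on every real 2-plane contained in a quaternionic line tangent to $\partial\Omega$.*

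For even $m\ge6$ we do not decide the degenerate cases lying between (a) and (c). For odd $m$ we do not claim that pseudoconvexity is necessary.

Finally, let $\mathbb S$ be an irreducible module of the complex Clifford algebra of $\mathbb R^m$. Let $\mathcal P$ denote the polynomials on $W$, and $M(\mathbb S)$ the monogenic elements of $\mathcal P\otimes\mathbb S$. For $I\subset\{1,\dots,k\}$, let $x^I$ be the ordered Clifford product of the $x_j$, $j\in I$.

**Corollary 5.** *The decomposition*
$$\mathcal P\otimes\mathbb S=\bigoplus_{I,\ (n_{ij})}\ \prod_{i\le j}\langle x_i,x_j\rangle^{n_{ij}}\,x^I\,M(\mathbb S)$$
*holds, with unique monogenic coefficients, if and only if $m\ge2k-1$.*

Theorem 1 carries the Kempf–Lascoux–Weyman method [We], as used in [SW], beyond the stable range. We present it in Dolbeault form because Theorems 3 and 4 need the resulting Penrose transform. The main new ideas are in Theorems 2–4.

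## 2. The resolution

### 2.1 Construction

Identify $J\in Z$ with its $(-\sqrt{-1})$-eigenspace $R\subset\mathbb C^{2n}$, a maximal isotropic subspace. We also write $R$ for the tautological bundle. Let $\mathcal O(-1)\subset Z\times S^+$ be the bundle of pure spinor lines, and put
$$q=\dim_{\mathbb C}Z=n(n-1)/2,\qquad \mathcal L=K_Z\otimes\mathcal O(-1).$$
The orthogonal projection $\mathbb C^{2n}\to V$ is injective on $R$. Thus $R\otimes E$ is a subbundle of the trivial bundle $V\otimes E=W_{\mathbb C}$. Consider
$$\mathcal A(\Omega)=\bigoplus_{a,b}C^\infty\big(\Omega\times Z,\ \Lambda^a(R\otimes E)^*\otimes\Lambda^{0,b}_Z\otimes\mathcal L\big),$$
graded by $a+b$. Its differential is $\bar\partial_Z+d_R$, where $d_R$ is the exterior derivative in $x$ along $R\otimes E$.

Choose invariant metrics. Hodge theory on $Z$ gives the harmonic projection $\pi$, the inclusion $\iota$ of harmonic forms, and the homotopy $h=\bar\partial_Z^*G$, where $G$ is Green's operator. By the perturbation lemma [Cr], $\mathcal A(\Omega)$ is homotopy equivalent to the complex of smooth functions on $\Omega$ with values in harmonic forms, with differential
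$$\mathbf D=\sum_{s\ge0}(-1)^s\,\pi\,d_R\,(h\,d_R)^s\,\iota .\tag{3}$$
The sum is finite because $d_R$ raises $a$. The operator $\mathbf D$ has constant coefficients and no term of order zero, and it is $\mathrm{GL}(E)\times\mathrm{Spin}(m)$-equivariant. The complex for $m=2n-1$ is obtained from that for $m=2n$ by setting $\partial_{2n,j}=0$.

### 2.2 The terms

By Serre duality and Cauchy's formula, the harmonic space of bidegree $(a,b)$ is
$$\bigoplus_{|\lambda|=a}S_\lambda E^*\otimes H^{q-b}\big(Z,S_{\lambda'}R\otimes\mathcal O(1)\big)^*.$$
The shifted weight in Bott's theorem is $(-a_n,\dots,-a_1)$. It is regular exactly when $\lambda$ is admissible. The cohomology is then $[\mu(\lambda)]^*$, in degree $\#\{s<t:a_s+a_t>0\}$. So the harmonic forms of total degree $q+i$ make up $C^i$.

Write $\lambda=(\alpha\mid\beta)$ in Frobenius notation, with sets of integers $\alpha\subset[0,n-1]$ and $\beta\subset[0,k-1]$ of equal size. Put $\bar\alpha=[0,n-1]\setminus\alpha$. The positive $a_s$ are the numbers $b+\frac12$ with $b\in\beta$. The negative ones are $-b-\frac12$ with $b\in\bar\alpha$. Thus $\lambda$ is admissible exactly when $\beta\cap\bar\alpha=\emptyset$.

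Call a nonnegative integer *vacant* if it lies outside $\beta\cup\bar\alpha$. Since $|\lambda|=\sum_{a\in\alpha}(a+1)+\sum_{b\in\beta}b$, we get
$$i(\lambda)=\sum_{a\in\alpha}(a+1)+\#\{(v,b):\ v\text{ vacant},\ b\in\beta,\ v<b\}.\tag{4}$$

If $k\le n$, admissibility means $\alpha=\beta$. The second term of (4) then vanishes, and the maximum of $i(\lambda)$ is $k(k+1)/2$. If $k\ge n$, there are $k-n$ vacant integers below $k$. The maximum is then $n(n+1)/2+n(k-n)$, attained by the full rectangle. This gives the stated length.

Formula (4) also gives $C^i=0$ for $i<0$, $C^0=S^+$, $C^1=E^*\otimes S^-$, and
$$C^2=\big(S_{(2,1)}E^*\otimes S^-\big)\oplus\big(\Lambda^{n+1}E^*\otimes[\tfrac32,\dots,\tfrac32,-\tfrac32]\big).\tag{5}$$
The first summand is omitted if $n=1$.

### 2.3 Exactness

Repeat the construction with coefficients polynomial in $x$. The annihilator of the image of $R$ in $V$ is $R'=R\cap V$. By the polynomial Poincaré lemma, the $d_R$-complex resolves $\operatorname{Sym}(R'\otimes E^*)\otimes\mathcal L$.

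For odd $m$, the map $R\mapsto R'$ identifies $Z$ with the maximal isotropic Grassmannian of $V$. In either parity, Borel–Weil–Bott and Serre duality show that the total cohomology lies in degree $q$ and equals
$$\bigoplus_{\ell(\lambda)\le r}M_\lambda,\qquad M_\lambda=S_\lambda E^*\otimes V_\lambda,\qquad r=\min(k,\lfloor m/2\rfloor).\tag{6}$$
Here $V_\lambda$ is the $\mathrm{Spin}(m)$-module of highest weight $\lambda+(\frac12,\dots,\frac12)$.

Thus $(\mathcal P\otimes C^\bullet,\mathbf D)$ is exact in positive degrees. Its first operator is equivariant and of first order, so it is a multiple of $D$. The multiple is nonzero by (6). Hence (6) is the decomposition of $M$.

Taking graded duals gives a free resolution. It is minimal because $\mathbf D$ has no term of order zero. By the Ehrenpreis–Malgrange theorem [Hö, §7.6], the complex of smooth functions is exact on convex open sets. It is therefore a fine resolution of $\mathcal M$, and
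$$H^i(\Omega,\mathcal M)\cong H^{q+i}(\mathcal A(\Omega)).\tag{7}$$

### 2.4 Compatibility conditions

By the last sentence of §2.1 we may take $m=2n$. Relation (1) holds for $f=Du$ because $D_iD_j+D_jD_i$ is a scalar operator.

For $f=Du$, the symbol of (2) is alternating in $n+1$ vectors. It therefore factors through an equivariant map
$$\Lambda^{n+1}\mathbb C^{2n}\otimes S^+\to[\tfrac32,\dots,\tfrac32,-\tfrac32].$$
This map is zero, since every weight of $\Lambda^{n+1}\mathbb C^{2n}$ has a zero coordinate.

For $n,k\ge2$, the relations (1) are nonzero, have the lowest possible degree, and are symmetric in $i,j$. They therefore give the first summand of (5). For $k>n$, the relations (2) are nonzero and have the type of the second summand. By the Littlewood–Richardson rule, a one-column type cannot be generated from the type $(2,1)$. So (2) supplies the remaining minimal generators. This proves Theorem 1. ∎

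### 2.5 Proof of Corollary 5

Fischer duality gives $\mathcal P\otimes\mathbb S=M(\mathbb S)\oplus\sum_jx_j(\mathcal P\otimes\mathbb S)$. By induction and the Clifford relations, the proposed summands always span. Uniqueness is therefore equivalent to the Hilbert series identity
$$H_M(t)=\dim S^+\cdot\frac{(1-t)^k(1-t^2)^{k(k-1)/2}}{(1-t)^{mk}}.\tag{8}$$

Suppose $k\le n$, that is, $m\ge2k-1$. The admissible partitions are the self-conjugate ones, each $[\mu(\lambda)]$ is $S^+$ or $S^-$, and $i(\lambda)=(|\lambda|+\operatorname{rank}\lambda)/2$. Now (8) follows from Theorem 1 and Littlewood's identity [Mac, I.5, Ex. 9]:
$$\sum_{\lambda=\lambda'}(-1)^{(|\lambda|+\operatorname{rank}\lambda)/2}s_\lambda(y)=\prod_i(1-y_i)\prod_{i<j}(1-y_iy_j).$$

If $k>n$, the length $c$ of the resolution is less than $k(k+1)/2$. By the Auslander–Buchsbaum formula, $H_M$ has a pole of order at least $mk-c$ at $t=1$. So (8) fails. ∎

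## 3. Transvector operators and the proof of Theorem 2

Every Taylor polynomial of a monogenic function lies in $M$. Hence a differential operator that kills $M$ kills $\mathcal M$. It follows that a differential operator preserving $M$ acts on $\mathcal M$, and so on $H^i(\Omega,\mathcal M)$. *Any identity between such operators that holds on $M$ also holds on cohomology.*

We construct enough identities to exclude finite-dimensional representations. As in [DER, §4], the method is to compute products of raising and lowering operators in closed form.

For $\lambda$ as in (6), put
$$l_i=\lambda_i+\tfrac{m+1}2-i,\qquad l=(l_1,\dots,l_r),\qquad \kappa=\tfrac{m+1}2-r\ge\tfrac12 .$$
Products over $j\ne i$ below range over $1\le j\le r$.

**Central operators.** The algebra $\mathfrak{gl}_k$ acts on $\mathcal M$ by the operators $\sum_ax_{ai}\partial_{aj}$. By the Harish-Chandra isomorphism, each symmetric polynomial $f$ in $r$ variables gives a central element $\hat f$ acting on $M_\lambda$ by $f(l)$. Every central element acts on $\mathcal M$ as some $\hat f$.

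**Raising operators.** Let $Q$ be the Casimir operator of $\mathfrak{so}(m)$, normalized so that its eigenvalue is the squared length of the infinitesimal character. For an operator $A$, put $w(A)=\frac12(QA-AQ-A)$. Write
$$\chi_l(z)=(z+\tfrac12)\prod_{j=1}^r(z+l_j)=\sum_sc_s(l)z^s,$$
and define differential operators
$$K_{ab}=\sum_sw^s(x_{ab})\,\hat c_s\qquad(1\le a\le m,\ 1\le b\le k).$$
Let $X^{(i)}_{ab}:M_\lambda\to M_{\lambda+e_i}$ be multiplication by $x_{ab}$ followed by orthogonal projection for the Fischer inner product. It is zero if $\lambda+e_i$ is not a partition.

**Lemma 6.** *On $M_\lambda$ we have $K_{ab}=\sum_{i\le r}\chi_l(l_i)X^{(i)}_{ab}$. In particular, $K_{ab}$ preserves $\mathcal M$.*

*Proof.* Let $u\in M_\lambda$, and decompose $x_{ab}u$ according to the constituents of $V\otimes V_\lambda$. Their highest weights differ from that of $V_\lambda$ by $+e_i$, by $-e_i$, or (for odd $m$) by $0$. Applying $w$ to $x_{ab}$ multiplies the respective components by $l_i$, $-l_i$ and $-\frac12$.

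A shift $-e_i$ with $i>r$ gives a dominant weight only if $m=2i$, and then $l_i=\frac12$. So $\chi_l$ kills all components except those with shift $+e_i$.

The highest weight of such a component has coordinate sum $|\lambda|+1+\frac12\lfloor m/2\rfloor$. This exceeds the coordinate sum of every weight of the $S^-$-valued polynomials of degree $|\lambda|$. The component is therefore killed by each $D_j$. By (6) it vanishes if $i>r$, and equals $X^{(i)}_{ab}u$ otherwise. ∎

**Lemma 7.** *For every symmetric polynomial $f$,*
$$\sum_{a,b}\partial_{ab}\,\hat f\,K_{ab}=\widehat{f_+},\qquad\sum_{a,b}K_{ab}\,\hat f\,\partial_{ab}=\widehat{f_-}\qquad\text{on }\mathcal M,$$
*where*
$$f_\pm(l)=\sum_{i=1}^rf(l\pm e_i)\,g_\pm(l_i)\prod_{j\ne i}\frac{(l_i\pm1)^2-l_j^2}{l_i-l_j},\tag{9}$$
$$g_+(z)=z(2z+1)(z+\kappa)\,\frac{z-\kappa+1+k-r}{z-\kappa+1},\qquad g_-(z)=(2z-1)(z-1)(z-\kappa).$$
*Both $g_\pm$ are polynomials. The roots of $g_+$ are real and nonpositive, and those of $g_-$ are positive.*

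*Proof.* If $k=r$, the fraction in $g_+$ is $1$. Otherwise $\kappa$ is $\frac12$ or $1$, and the denominator cancels. This proves the assertions about $g_\pm$. The functions $f_\pm$ are symmetric, with at most simple poles along $l_i=l_j$, so they are polynomials. It remains to check the identities on $M_\lambda$.

By Pieri's rule, $\partial_{ab}=\sum_i\partial^{(i)}_{ab}$ with $\partial^{(i)}_{ab}:M_\lambda\to M_{\lambda-e_i}$. The operator $\partial^{(i)}_{ab}$ is adjoint to $X^{(i)}_{ab}$. By Schur's lemma, the sums $\sum_{a,b}X^{(i)}_{ab}\partial^{(i)}_{ab}$ and $\sum_{a,b}\partial^{(i)}_{ab}X^{(i)}_{ab}$ act on $M_\lambda$ by scalars $A_i(\lambda)$ and $B_i(\lambda)$. The corresponding sums with two different superscripts vanish.

Let $d=|\lambda|$, and let $d_\lambda$ be the dimension of the Specht module of shape $\lambda$. Write polynomials of degree $d$ as symmetric tensors in $(V^*)^{\otimes d}\otimes(E^*)^{\otimes d}$. Differentiation removes the last tensor factor. So $\sum_{a,b}\|\partial^{(i)}_{ab}u\|^2$ is $d$ times the squared norm of the projection of $u$ to type $\lambda-e_i$ for the group $\mathfrak S_{d-1}$ permuting the first $d-1$ factors $E^*$.

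By Schur–Weyl duality, the Specht factor of $u$ is the invariant vector in the tensor square of the Specht module. The projection therefore retains the fraction $d_{\lambda-e_i}/d_\lambda$ of the squared norm. Frobenius' dimension formula gives
$$A_i(\lambda)=d\,\frac{d_{\lambda-e_i}}{d_\lambda}=(l_i-\kappa)\prod_{j\ne i}\frac{l_i-l_j-1}{l_i-l_j}.$$

Taking traces gives $B_i(\lambda)\dim M_\lambda=A_i(\lambda+e_i)\dim M_{\lambda+e_i}$. In Weyl's dimension formula the factors with $j>r$ telescope, leaving
$$\frac{\dim S_{\lambda+e_i}E}{\dim S_\lambda E}=\frac{l_i-\kappa+1+k-r}{l_i-\kappa+1}\prod_{j\ne i}\frac{l_i-l_j+1}{l_i-l_j},$$
$$\frac{\dim V_{\lambda+e_i}}{\dim V_\lambda}=\frac{l_i+\kappa}{l_i-\kappa+1}\prod_{j\ne i}\frac{(l_i+1)^2-l_j^2}{l_i^2-l_j^2}.$$
Consequently
$$B_i(\lambda)=\frac{(l_i+\kappa)(l_i-\kappa+1+k-r)}{l_i-\kappa+1}\prod_{j\ne i}\frac{(l_i+1)^2-l_j^2}{l_i^2-l_j^2}.$$
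The expressions for $A_i$ and $B_i$ vanish, as they should, when the shifted weight is not a partition. By Lemma 6, the two operators in the statement act by
$$\sum_if(l+e_i)\chi_l(l_i)B_i(\lambda)\quad\text{and}\quad\sum_if(l-e_i)\chi_{l-e_i}(l_i-1)A_i(\lambda).$$
These are the expressions (9). ∎

**Proof of Theorem 2.** Suppose a cohomology group $F$ is nonzero and finite-dimensional. The symmetric polynomials $f$ with $\hat f|_F=0$ form an ideal $I$. Its zero set $\Sigma\subset\mathbb C^r$ is finite, nonempty and invariant under permutations.

Each $l\in\Sigma$ has distinct entries. Indeed, its joint eigenspace is a nonzero finite-dimensional $\mathfrak{gl}_k$-module. The entries of $l$ are, up to a common shift, entries of the infinitesimal character of that module, which is regular.

Choose $l\in\Sigma$ and $i$ with $|\operatorname{Re}l_i|$ maximal. Use the upper sign below if $\operatorname{Re}l_i>0$, and the lower sign otherwise. Then
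$$l\pm e_i\notin\Sigma,\qquad g_\pm(l_i)\ne0,\qquad (l_i\pm1)^2\ne l_j^2\ \text{ for all }j.$$
The points $l\pm e_j$, $1\le j\le r$, have distinct sums of squares. We can therefore choose $f\in I$ with $f(l\pm e_i)=1$ and $f(l\pm e_j)=0$ for $j\ne i$. By (9), $f_\pm(l)\ne0$. But Lemma 7 shows that $f_\pm\in I$, a contradiction. ∎

## 4. The Levi form and the proof of Theorem 3

### 4.1 Twistor space

Let $m=2n$. The map $(x,R)\mapsto x\bmod R\otimes E$ identifies $W\times Z$ with the total space of the holomorphic bundle $(V/R)\otimes E$. The antiholomorphic tangent bundle of this complex manifold is $(R\otimes E)\oplus T^{0,1}Z$. Thus $\mathcal A(\Omega)$ is a Dolbeault complex, and (7) becomes
$$H^i(\Omega,\mathcal M)\cong H^{q+i}(\Omega\times Z,\mathcal L).\tag{10}$$
For $i=0$ the isomorphism is integration over the fibres $\{x\}\times Z$.

**Lemma 8.** *Let $b$ be the complex codimension of $T_{p,J}$ in $T'=\{t:d\rho(t)=d\rho(Jt)=0\}$. Suppose $L_{p,J}$ has $n_+$ positive and $n_-$ negative eigenvalues. Then the usual Levi form of $\partial\Omega\times Z$ at $(p,J)$ has $b+n_+$ positive and $b+n_-$ negative eigenvalues. In particular, it has exactly $q$ more nonpositive eigenvalues than $L_{p,J}$.*

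*Proof.* Take $\tau\in\bar R\otimes E$ and a skew map $\Gamma:R\to\bar R$. Consider the holomorphic curve
$$R_z=(1+z\Gamma)R,\qquad p+z\tau\bmod R_z\otimes E.$$
Write its real representative as $p+y+\bar y$ with $y\in\bar R\otimes E$. Then $y-z\tau=z\Gamma\bar y$, so
$$y=z\tau+|z|^2\Gamma\bar\tau+O(|z|^3).$$
Put $t=\tau+\bar\tau$ and $A=\Gamma+\bar\Gamma\in\mathfrak m_J$. Applying $\partial_z\partial_{\bar z}$ at $0$ shows that the complex Hessian of $\rho$ is
$$\tfrac14\big(\operatorname{Hess}\rho(t,t)+\operatorname{Hess}\rho(Jt,Jt)\big)+d\rho(At).\tag{11}$$

The complex tangent space of the boundary is $T'\oplus\mathfrak m_J$. The subspace $\mathfrak m_J$ is isotropic for (11). Its pairing with $T'$ has rank $b$, and the kernel of this pairing in $T'$ is $T_{p,J}$. The form is therefore the orthogonal sum of $\frac14L_{p,J}$, $b$ hyperbolic planes, and a zero form of dimension $q-b$. ∎

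We use two theorems of Andreotti and Grauert [AG], for a holomorphic line bundle on a complex manifold.

- **Finiteness.** If there is a smooth exhaustion whose complex Hessian has at most $d$ nonpositive eigenvalues outside a compact set, then $H^i$ is finite-dimensional for $i>d$.
- **Local vanishing.** If the Levi form of a domain $X$ has at least two negative eigenvalues at a smooth boundary point, that point has arbitrarily small neighbourhoods $U$ with $H^1(U\cap X)=0$.

### 4.2 Vanishing

**Proposition 9.** *Let $m\ge2$, and let $\Omega\subset W$ have a smooth exhaustion $\varphi$. Suppose all sufficiently high level sets of $\varphi$ are regular, and their forms $L_{p,J}$ have at most $s$ nonpositive eigenvalues. Then $H^i(\Omega,\mathcal M)=0$ for $i>s$.*

*Proof.* Let $m$ be even. Compose $\varphi$ with a sufficiently convex increasing function. By Lemma 8 and the compactness of the level sets, the resulting exhaustion of $\Omega\times Z$ has at most $q+s$ nonpositive eigenvalues outside a compact set. By (10) and finiteness, $H^i(\Omega,\mathcal M)$ is finite-dimensional for $i>s$. By Theorem 2 it is zero.

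For odd $m$, apply the finiteness argument to $\Omega\times(\mathbb R^k/\mathbb Z^k)\times Z$. This is a complex manifold because translations of $(\mathbb R^{2n})^k$ act holomorphically. The contraction of §2.1 identifies its Dolbeault cohomology with the cohomology of the even-dimensional Dirac complex on $\Omega\times(\mathbb R^k/\mathbb Z^k)$. Averaging over the torus exhibits the odd-dimensional complex on $\Omega$ as a direct summand. Theorem 2 again finishes the proof. ∎

By Lemma 8, the hypothesis of Theorem 3(a) is an open condition, so it persists on nearby level sets of $\rho$. Taking $\varphi=-\log(-\rho)$ proves (a).

### 4.3 Proof of Theorem 3(b)

Fix $(p,J)$ and put $\tilde\rho=e^{C\rho}-1$ with $C$ large. By Lemma 8, the complex Hessian of $\tilde\rho$ is positive on a subspace of codimension $q$. By (11), this subspace is transverse to the fibre $\{p\}\times Z$. Choose a germ of complex submanifold $Y=\{f_1=\dots=f_q=0\}$ tangent to it. Then $Y$ projects diffeomorphically onto a neighbourhood $U$ of $p$, and $\tilde\rho|_Y$ is strictly plurisubharmonic. We identify $Y$ with $U$.

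Let $e$ be a local holomorphic frame of $\mathcal L$. Divide $e$ by the fibre form $df_1\wedge\dots\wedge df_q$ and restrict to $Y$. This gives a nowhere vanishing $S^+$-valued function $\psi$ on $U$.

We claim that $G\psi$ is monogenic whenever $G$ is holomorphic on an open subset of $Y$. Extend $G$ holomorphically near a point of that subset, and let $\beta\ge0$ be a bump function with small support around $0$. The form
$$G\,\beta(|f|^2)\,d\bar f_1\wedge\dots\wedge d\bar f_q\otimes e$$
is $\bar\partial$-closed, and extends by zero along the nearby fibres. By the mean value property, its fibre integral is a nonzero constant times $G\psi$. This proves the claim.

Let $F$ be the Levi polynomial of $\tilde\rho|_Y$ at $p$. Then $F(p)=0$, and after shrinking $U$ we have $\rho\ge c|x-p|^2$ on $\{F=0\}$. For small $\varepsilon>0$, the domain $\Omega'=\{\rho<\varepsilon\}$ is strictly pseudoconvex. The set $N=\{F=0\}\cap\Omega'$ is closed in $\Omega'$ and disjoint from $\Omega$.

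By (a), $H^1(\Omega',\mathcal M)=0$. The Mayer–Vietoris sequence gives
$$\psi/F=u-v,\qquad u\in\mathcal M(\Omega'\setminus N),\quad v\in\mathcal M(\Omega'\cap U).$$
Thus $u$ is monogenic on $\Omega$ and unbounded near $p$.

For each ball $B$ centred on $\partial\Omega$, the functions bounded on $B\cap\Omega$ now form a proper $F_\sigma$ subspace of the Fréchet space $\mathcal M(\Omega)$. Such a subspace is meagre. Baire's theorem, applied to a countable base of these balls, proves (b). ∎

*Remark.* The parity assumption is needed. Let $m$ be odd and $k\ge m$. The components of a characteristic covector $\xi$ span an isotropic space, so $\operatorname{Re}\xi$ has rank at most $m-1$. Ehrenpreis' integral representation of a monogenic function on the unit ball therefore converges near every boundary point of rank $m$. So the ball is not a domain of monogenicity.

### 4.4 Proof of Theorem 3(c)

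We pair a family of Hartogs discs with Gaussian peak forms, in the manner of Hörmander's nonsolvability arguments. Put $d=q+s$, $X=\Omega\times Z$ and $P=(p,J)$. Normalize $\theta=\nabla\rho(p)$ to have length one.

**The discs.** Let $U\subset\mathbb R^m$ be the $J$-span of $\theta_1,\dots,\theta_k$, and let
$$Z_0=\{J'\in Z:J'\theta=J\theta\}=\{J'\in Z:J'=J\text{ on }U\}.$$
If $\dim_{\mathbb C}U\ge n-1$, then $Z_0=\{J\}$. Otherwise the $\theta_j$ are complex linearly independent. The conditions $d\rho(At)=0$ say that $\sum_j\theta_j\wedge_{\mathbb C}t_j=0$, so Cartan's lemma gives $T_{p,J}\subset U^k$. In either case, every $J''\in Z_0$ agrees with $J$ on $T_{p,J}+\mathbb C\theta$, and $T_{p,J''}=T_{p,J}$.

Let $T^-\subset T_{p,J}$ be an $s$-dimensional negative subspace. Choose a $J$-holomorphic quadratic form $Q$ on $T^-$ that cancels the pluriharmonic second-order part of $\rho$. Then $y=z+Q(z)\theta$ satisfies $\rho(p+y)\le-c|z|^2$ for small $z\in T^-$. For $\eta>0$ and $\varepsilon\ge0$, define
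$$\Phi_\varepsilon(z,J')=\big(p-\varepsilon\theta+y-v-\eta e,\ J'\big),\qquad v=\tfrac12(y+J'Jy),\quad e=\theta+J'J\theta .$$
This map is holomorphic. Indeed, its value is the class, in the fibre over $J'$, of
$$p-\varepsilon\theta+\tfrac12(y-\sqrt{-1}\,Jy)-\eta(\theta+\sqrt{-1}\,J\theta)\in W_{\mathbb C}.$$

Let $\delta=\operatorname{dist}(J',Z_0)$. Then $\langle\theta,e\rangle=\frac12|e|^2$. Also $|e|=|J\theta-J'\theta|\asymp\delta$, since the derivative of $J'\mapsto J'\theta$ along $Z_0$ has kernel $TZ_0$.

Write $J'=J''+A+O(\delta^2)$, with $J''\in Z_0$ nearest to $J'$ and $A\in\mathfrak m_{J''}$. Then $v=-\frac12J''Ay+O(\delta^2|z|)$. Since $z\in T_{p,J''}$, we have $\langle\theta,v\rangle=O(\delta|z|^2+\delta^2|z|)$. Taylor's formula gives
$$\rho\circ\Phi_\varepsilon\le-c|z|^2-\tfrac\eta2|e|^2-\varepsilon+C(\eta\delta|z|+\eta^2\delta^2)+o(|z|^2+\delta^2+\varepsilon).$$
Fix $\eta$ small. Then $\rho\circ\Phi_\varepsilon\le-c'(|z|^2+\delta^2+\varepsilon)$ near $\{0\}\times Z_0$, for all small $\varepsilon\ge0$.

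Let $\beta$ be a cutoff supported in this neighbourhood and equal to $1$ near $\{0\}\times Z_0$. Choose $\sigma\in(S^+)^*$ that is nonzero on the pure spinor line of $J$. For $\varepsilon>0$, define a continuous functional on $\mathcal L$-valued $(0,d)$-forms on $X$ by
$$I_\varepsilon(f)=\int\beta\,\sigma(\Phi_\varepsilon^*f)\wedge dz_1\wedge\dots\wedge dz_s .$$
The sets $\Phi_\varepsilon(\operatorname{supp}d\beta)$ lie in one compact set $K_0\subset X$. By Stokes' theorem, $|I_\varepsilon(\bar\partial u)|\le C\sup_{K_0}|u|$, uniformly in $\varepsilon$.

Suppose now that $H^d(X,\mathcal L)=H^{d+1}(X,\mathcal L)=0$. By the first vanishing and the open mapping theorem, there are a compact set $K_1\subset X$ and constants $N,C$, all independent of $\varepsilon$, such that
$$|I_\varepsilon(f)|\le C\|f\|_{C^N(K_1)}\qquad\text{whenever }\bar\partial f=0.\tag{12}$$

**The peak forms.** By Lemma 8, the complex Hessian of $\tilde\rho=e^{C\rho}-1$ at $P$ is positive on a subspace of codimension $d$, for $C$ large. It is nonpositive on the tangent space of $\Phi_0$, so these two subspaces are complementary. Choose holomorphic coordinates $(\zeta,\zeta')$ at $P$, with $\zeta\in\mathbb C^d$, such that the positive subspace is $\{d\zeta=0\}$ and the image of $\Phi_0$ is $\{\zeta'=0\}$.

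Let $F$ be the Levi polynomial of $\tilde\rho$, normalized so that $d\operatorname{Re}F=d\tilde\rho$ at $P$. For $C'$ large,
$$\operatorname{Re}F-C'|\zeta|^2\le\tilde\rho-c(|\zeta|^2+|\zeta'|^2)$$
near $P$. Take cutoffs $\chi_1,\chi_2$ of small support, equal to $1$ near $0$, and a local holomorphic frame of $\mathcal L$. Put
$$f_\nu=\chi_1(|\zeta|)\chi_2(\zeta')\,e^{\nu(F-C'|\zeta|^2)}\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_d .$$
There is $c_1>0$ such that, as $\nu\to\infty$, every derivative of $f_\nu$ on $K_1$ and every derivative of $\bar\partial f_\nu$ on $X$ is $O(e^{-c_1\nu})$.

For small $\varepsilon$, the $\zeta$ are coordinates on the image of $\Phi_\varepsilon$ near $P$, and $\chi_2=\beta=1$ on the relevant part of that image. The mean value property gives
$$I_\varepsilon(f_\nu)\sim c_\varepsilon\,\nu^{-d}e^{\nu F_\varepsilon},\qquad c_\varepsilon\ne0,$$
where $F_\varepsilon=O(\varepsilon)$ is the value of $F$ at the point $\zeta=0$ of the image.

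Fix $\varepsilon>0$ with $|F_\varepsilon|<c_1$, and put $\tilde f_\nu=\nu^de^{-\nu F_\varepsilon}f_\nu$. Then $\bar\partial\tilde f_\nu\to0$ in $C^\infty(X)$. By the second vanishing and the open mapping theorem, there are $u_\nu\to0$ with $\bar\partial u_\nu=\bar\partial\tilde f_\nu$. The closed forms $\tilde f_\nu-u_\nu$ tend to zero in $C^N(K_1)$, while $I_\varepsilon(\tilde f_\nu-u_\nu)\to c_\varepsilon$. This contradicts (12). In view of (10), part (c) follows. ∎

## 5. Several quaternionic variables: proof of Theorem 4

### 5.1 Pseudoconvexity implies exactness

Let $\delta$ be the distance to $\partial\Omega$. Near the boundary write $x=p-\delta\theta$, with $\theta$ the outer unit normal at $p$. If $B$ is the Hessian of the signed distance at $p$, its Hessian at $x$ is
$$B(1-\delta B)^{-1}=B+\delta B^2+O(\delta^2).$$

Take an exhaustion equal to $\varphi=-\log\delta+\eta|x|^2$ near the boundary, where $0<\eta\le1$. Its gradient is $(\theta+2\eta\delta x)/\delta$, which is nonzero for small $\delta$. Let $t$ be a unit vector quaternionically orthogonal to this gradient. Then $t=t_0+t'$ with $t_0\in T_{p,J}$ and $|t'|\le C\eta\delta$.

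Put $y=(|Bt|^2+|BJt|^2)^{1/2}$. Since $L_{p,J}(t_0)\ge0$,
$$\langle Bt,t\rangle+\langle BJt,Jt\rangle\ge-C\eta\delta y-C\delta^2 .$$
It follows that
$$\operatorname{Hess}\varphi(t,t)+\operatorname{Hess}\varphi(Jt,Jt)\ \ge\ y^2-C\eta y+4\eta-C\delta\ \ge\ 4\eta-\tfrac14C^2\eta^2-C\delta .$$
The constants depend only on $\Omega$. Choosing first $\eta$ and then $\delta$ small makes the right side positive. Proposition 9, with $s=0$, gives exactness.

### 5.2 Exactness implies pseudoconvexity

Here $Z=\mathbb P^1$, $V/R\cong\mathcal O(1)^{2}$ and $\mathcal L=\mathcal O(-3)$. With $N=2k+2$, the twistor space is $\mathbb P^{N-1}\setminus\mathbb P^{N-3}$. Put $X=\Omega\times Z\subset\mathbb P^{N-1}$. By (10), exactness means that $H^i(X,\mathcal O(-3))=0$ for $i\ge2$.

In homogeneous coordinates, the Euler identities on $\mathcal O(a)$ read
$$\sum_jz_j\partial_{z_j}=a,\qquad\sum_j\partial_{z_j}z_j=a+N .$$
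So, as a sheaf of vector spaces, $\mathcal O(a)$ is a direct summand of $\mathcal O(a-1)^N$ if $a\ne0$, and of $\mathcal O(a+1)^N$ if $a\ne-N$. Hence
$$H^i(X,\mathcal O(a))=0\qquad(i\ge2,\ -N<a<0).$$

Let $\Lambda\subset\mathbb P^{N-1}$ be any projective plane. The Koszul resolution of $\mathcal I_\Lambda(-1)$ involves only $\mathcal O(-2),\dots,\mathcal O(2-N)$. Therefore $H^2(X,\mathcal I_\Lambda(-1))=0$, and the restriction map
$$H^1(X,\mathcal O(-1))\to H^1(X\cap\Lambda,\mathcal O(-1))\tag{13}$$
is onto.

Suppose some $L_{p,J}$ has a negative eigenvalue. In Lemma 8 we have $b=1$, so the Levi form of $X$ at $P=(p,J)$ has at least two negative eigenvalues. Choose $\Lambda$ through $P$, transverse to $\partial X$ and tangent to a negative direction. Then $X\cap\Lambda$ is strictly pseudoconcave at $P$.

We now use a test class, following Eastwood and Suria [ES]. Take homogeneous coordinates $[y_0:y_1:y_2]$ on $\Lambda$ with $P=[1:0:0]$. The cocycle $y_0/(y_1y_2)$, for the cover $\{y_1\ne0\},\{y_2\ne0\}$, defines a class in $H^1(X\cap\Lambda,\mathcal O(-1))$. By (13) the class extends to $X$. By local vanishing, it is zero on $X\cap\Lambda\cap U$ for a small neighbourhood $U$ of $P$.

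Set $y_0=1$. On $X\cap\Lambda\cap U$ we can then write $1/(y_1y_2)=g_1-g_2$, with $g_j$ holomorphic where $y_j\ne0$. This identity shows that each $G_j=y_jg_j$ is holomorphic on all of $X\cap\Lambda\cap U$, and that
$$y_2G_1-y_1G_2=1 .$$
By strict pseudoconcavity, $G_1$ and $G_2$ extend holomorphically across $P$. Evaluating at $P$ gives $0=1$. So every $L_{p,J}$ is positive semidefinite. ∎
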